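\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}
\title[AT rank and property A]{Non-singular transformations of arbitrary AT rank which satisfy Krieger's property A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the best constant $\kappa$ in Krieger's property A in terms of the associated flow. We prove that a transformation of type $III_0$ with constant $\kappa$ and AT rank $n\in\{1,2,\ldots,\infty\}$ exists if and only if $1/n\leqslant\kappa\leqslant1$. We also prove that every product odometer of type $III_0$ has an ergodic subrelation of index two which has property A and whose flow is not AT$(n)$ for any $n$.
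\end{abstract}
\maketitle

\section{Introduction}
Krieger's property A \cite{K1} was the first known obstruction to being of product type. It asks that, for some $\eta>0$, a proportion $\eta$ of the points of a set should return to it with logarithmic Radon--Nikodym derivative of a prescribed, arbitrarily large, order of magnitude. Krieger proved it for product odometers of type $III$ and found a transformation of type $III$ for which it fails. Answering a question of Dooley and Hamachi \cite{DH}, Munteanu \cite{M1} gave one transformation which has property A and is not of product type. Joi\c{t}a and Munteanu \cite{JM} later defined a property B of flows, and showed that property B of the associated flow rules out property A.

By the theorem of Connes and Woods \cite{CW}, product type corresponds, in type $III_0$, to approximate transitivity (AT) of the associated flow. Giordano and Handelman \cite{GH} introduced the weaker properties AT$(n)$, where AT$(1)$ is AT. The least $n$ for which the associated flow is AT$(n)$ will be called the AT rank of the transformation. It measures how far the transformation is from product type. The example of \cite{M1} is a subrelation of index two of a particular product odometer, and comes from the action of \cite{GH} which is AT$(2)$ but not AT.

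In this paper we determine the exact relation between property A and the AT rank. Let $\kappa(T)$ be the supremum of the admissible constants $\eta$, so that property A means $\kappa(T)>0$. Our main result (Theorem \ref{range}) is that an ergodic transformation of type $III_0$ with AT rank $n\in\{1,2,\ldots,\infty\}$ and constant $\kappa$ exists if and only if
\[1/n\leqslant\kappa\leqslant 1.\]
Thus every transformation of finite AT rank has property A, which contains both Krieger's theorem and the theorem of \cite{M1}. It also follows that AT$(n)$ does not imply AT$(n-1)$; we have not found this in the literature for $n\geqslant3$. Next, the phenomenon of \cite{M1} occurs inside \emph{every} product odometer of type $III_0$, and in an extreme form: there is always an ergodic subrelation of index two with $\kappa=1$ and infinite AT rank (Corollary \ref{odometer}). We do not determine which finite ranks occur among the subrelations of index two of a given odometer.

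In Section 3 we compute $\kappa(T)$ from the associated flow, prove the converse of the theorem of \cite{JM}, and show that $\kappa$ is unchanged in finite index. In Section 4 we prove the inequality $\kappa\geqslant1/n$. As in Krieger's proof, typical values are compared with extreme ones. In Section 5 we construct the subrelations of index two. We combine the random cocycles of Helson and Parry \cite{HP} with a second moment argument. For probability preserving systems such arguments are due to Dooley and Quas \cite{DQ}, to El Abdalaoui and Lema\'nczyk \cite{AL}, who obtained non-AT two-point extensions, and to Munteanu \cite{M2}, who treated AT$(n)$. Here there need not be an invariant measure. In Section 6 we construct the examples of finite rank. Their ceiling function depends on the next digit of an odometer, a device taken from \cite{JM}.

\section{Preliminaries}
Let $T$ be an ergodic non-singular transformation of a non-atomic Lebesgue space $(X,\mathfrak B,\mu)$, and let $\mathcal R_T$ be its orbit relation. For a $\sigma$-finite measure $\nu\sim\mu$ we write $c_k=\log\frac{d\nu\circ T^k}{d\nu}$. For $s\in\R$ and $\delta>0$ put
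\begin{align*}
W(s,\delta)&=\{t\in\R: e^{s-\delta}<|t|<e^{s+\delta}\},\\
K_{\nu,T}(B,s,\delta)&=\{x\in B:\ T^kx\in B\text{ and }c_k(x)\in W(s,\delta)\text{ for some }k\in\Z\}.
\end{align*}
Using elements of the full group $[T]$ instead of powers of $T$ gives the same set, up to a null set.

\begin{definition}
Let $\eta,\delta>0$. We say that $T$ has \emph{property A with constants $(\eta,\delta)$} if there is a $\sigma$-finite $\nu\sim\mu$ such that each set of positive measure has a subset $B$ with $0<\nu(B)<\infty$ and
\[\limsup_{s\to\infty}\nu(K_{\nu,T}(B,s,\delta))>\eta\,\nu(B).\]
The \emph{Krieger constant} $\kappa(T)$ is the supremum of the $\eta$ for which this holds with some $\delta$, and is $0$ if there is no such $\eta$. Property A is the condition $\kappa(T)>0$.
\end{definition}

A flow is a non-singular Borel action $F=(F_t)_{t\in\R}$ on a standard probability space $(\Omega,P)$. It is properly ergodic if it is ergodic and all its orbits are null. Such a flow is conjugate to a flow built under a function $r\geqslant1$ over an ergodic non-singular transformation $S$ of a non-atomic probability space $(Z,m)$; see \cite{Kr}. (Any positive lower bound for $r$ can be raised to $1$ by inducing.) In this model $\Omega=\{(x,u):0\leqslant u<r(x)\}$, $P\sim m\otimes\Leb$, and
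\[F_t(x,u)=(S^dx,\,u+t-r_d(x)),\]
where $r_d$ is the additive cocycle generated by $r$ and $d$ is the unique integer for which this point lies in $\Omega$.

The Maharam extension of $T$ is $\widetilde T(x,u)=(Tx,u-c_1(x))$ on $X\times\R$. Translation of $u$ induces on its space $\Omega$ of ergodic components the associated flow $F$. By Fubini's theorem, the quotient map $\Pi:X\times\R\to\Omega$ can be written as
\begin{equation}\label{Pi}
\Pi(x,u)=F_u\pi(x),\qquad\text{where }\ \pi(T^kx)=F_{c_k(x)}\pi(x)\ \text{ a.e.}
\end{equation}
We use the following facts \cite{K2,HO}. The associated flow is an invariant of orbit equivalence and is unchanged by inducing. It is properly ergodic exactly when $T$ is of type $III_0$, and every properly ergodic flow arises in this way. In type $III_\lambda$, $\lambda>0$, it is periodic or trivial.

We write $\|\cdot\|$ for the total variation norm. If $\lambda$ is a finitely supported positive measure on $\R$ and $g$ is a measure on $\Omega$, we put $\lambda*g=\sum_t\lambda(t)(F_t)_*g$.

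\begin{definition}[\cite{CW,GH}]
The flow $F$ is AT$(n)$ if, for all finite measures $\nu_1,\ldots,\nu_l\ll P$ and all $\varepsilon>0$, there are probability measures $g_1,\ldots,g_n\ll P$ and finitely supported positive measures $\lambda_{i,j}$ on $\R$ with $\|\nu_i-\sum_j\lambda_{i,j}*g_j\|<\varepsilon$ for every $i$. The \emph{AT rank} of $F$ is the least such $n$, or $\infty$ if there is none. The AT rank of $T$ is that of its associated flow.
\end{definition}

By \cite{CW}, a transformation of type $III_0$ is of product type if and only if its AT rank is $1$.

\section{Property A and the associated flow}
Let $F$ be an ergodic flow and $C\subseteq\Omega$ a Borel set of positive measure. Define
\begin{align*}
H(C,s,\delta)&=\{\omega:\Leb\{t\in W(s,\delta):F_t\omega\in C\}>0\},\\
C^R&=\{\omega:\Leb\{t\in(-R,R):F_t\omega\in C\}>0\}.
\end{align*}
As $R\to\infty$, the sets $C^R$ increase to an invariant set of positive measure, so $P(C^R)\to1$. If $\delta<\delta'$ and $R$ are fixed, then for all large $s$ the $R$-neighbourhood of $W(s,\delta)$ lies in $W(s,\delta')$. For such $s$,
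\begin{equation}\label{thick}
F_t\omega\in C^R\text{ for some }t\in W(s,\delta)\quad\Longrightarrow\quad\omega\in H(C,s,\delta').
\end{equation}
We put
\[\kappa_\delta(F)=\inf_{P(C)>0}\ \limsup_{s\to\infty}P(H(C,s,\delta)),\qquad \kappa(F)=\sup_{\delta>0}\kappa_\delta(F).\]
The next lemma shows that $\kappa(F)$ depends only on the measure class of $P$.

\begin{lemma}\label{change}
If $Q,Q'\ll P$ are probability measures and $\delta<\delta'$, then
\[\limsup_{s\to\infty}Q(H(C,s,\delta))\leqslant\limsup_{s\to\infty}Q'(H(C,s,\delta')).\]
\end{lemma}

\begin{proof}
Let $\beta:\R\to[0,1]$ be a Lipschitz function equal to $1$ on $[-\delta,\delta]$ and to $0$ outside $(-\delta',\delta')$, and let
\[\phi_s(\omega)=\operatorname*{ess\,sup}_{t\in\R}\ \beta(\log|t|-s)\,1_C(F_t\omega).\]
Then $1_{H(C,s,\delta)}\leqslant\phi_s\leqslant1_{H(C,s,\delta')}$. The Lipschitz constant of $t\mapsto\beta(\log|t|-s)$ is $O(e^{-s})$, so $\|\phi_s\circ F_u-\phi_s\|_\infty\to0$ for each $u$. Every weak$^*$ limit point of $\phi_s$ in $L^\infty(P)$, as $s\to\infty$, is therefore invariant, hence constant. It follows that $\int\phi_s\,dQ-\int\phi_s\,dQ'\to0$.
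\end{proof}

\begin{theorem}\label{flow}
Let $F$ be the associated flow of $T$, and let $0<\delta<\delta'$.
\begin{enumerate}
\item[(i)] For every $\sigma$-finite $\nu\sim\mu$ and every $B$ with $0<\nu(B)<\infty$,
\[\limsup_{s\to\infty}\nu(K_{\nu,T}(B,s,\delta'))\geqslant\kappa_\delta(F)\,\nu(B).\]
\item[(ii)] If $T$ has property A with constants $(\eta,\delta)$, then $\eta\leqslant\kappa_{\delta'}(F)$.
\end{enumerate}
In particular, $\kappa(T)=\kappa(F)$.
\end{theorem}

\begin{proof}
Fix $\delta<\delta_1<\delta_2<\delta'$. Let $Q_B\ll P$ be the image under $\Pi$ of the normalized restriction of $\nu\otimes\Leb$ to $B\times(0,1)$.

(i) Choose $C$ such that $\Pi^{-1}C$ is the $\widetilde T$-saturation of $B\times(0,1)$, up to a null set. For almost every $(x,u)\in B\times(0,1)$ with $\Pi(x,u)\in H(C,s,\delta_1)$, there is $t\in W(s,\delta_1)$ such that $(x,u+t)$ belongs to this saturation. So, for some $k$, we have $T^kx\in B$ and $|t-c_k(x)|<1$. When $s$ is large this gives $x\in K_{\nu,T}(B,s,\delta')$. Hence
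\[\nu(K_{\nu,T}(B,s,\delta'))\geqslant\nu(B)\,Q_B(H(C,s,\delta_1)),\]
and Lemma \ref{change} gives (i).

(ii) Let $\nu$ be the measure given by property A, and let $P(C)>0$. The set $\bigcup_RC^R$ is invariant and conull, so by (\ref{Pi}) it contains $\pi(x)$ for almost every $x$. Choose $R$ such that $\pi^{-1}(C^R)$ has positive measure, and let $B\subseteq\pi^{-1}(C^R)$ be given by property A. For $x\in K_{\nu,T}(B,s,\delta)$ and $u\in(0,1)$, there is $k$ with $c_k(x)\in W(s,\delta)$ and
\[F_{c_k(x)-u}\Pi(x,u)=\pi(T^kx)\in C^R.\]
For large $s$ we have $c_k(x)-u\in W(s,\delta_1)$, so $\Pi(x,u)\in H(C,s,\delta_2)$ by (\ref{thick}). Therefore
\[\eta<\limsup_{s\to\infty}Q_B(H(C,s,\delta_2))\leqslant\limsup_{s\to\infty}P(H(C,s,\delta')).\]
Taking the infimum over $C$ gives (ii).
\end{proof}

Following \cite{JM}, $F$ has \emph{property B} if there is a set $D$ of positive measure such that, for every $\delta>0$, the measure of
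\[\Lambda(D,s,\delta)=\{\omega\in D:F_t\omega\in D\text{ for some }t\in W(s,\delta)\}\]
tends to $0$ as $s\to\infty$. In type $III_0$, the ``if'' part of the next statement is proved in \cite{JM}.

\begin{corollary}
$T$ fails to have property A if and only if its associated flow has property B.
\end{corollary}

\begin{proof}
Suppose that $D$ is as in property B. Since $D\cap H(D,s,\delta)\subseteq\Lambda(D,s,\delta)$, Lemma \ref{change} with $Q'=P(\,\cdot\mid D)$ gives $\kappa(F)=0$.

Conversely, let $\kappa(F)=0$. For $k\geqslant1$ choose $C_k$ of positive measure with $\limsup_sP(H(C_k,s,k+1))<1/k$, and then $R_k$ with $P(C_k^{R_k})>1-2^{-k-1}$. The set $D=\bigcap_kC_k^{R_k}$ has measure at least $1/2$. If $k\geqslant\delta$, then (\ref{thick}) gives $\Lambda(D,s,\delta)\subseteq H(C_k,s,k+1)$ for large $s$. As $k$ is arbitrary, $P(\Lambda(D,s,\delta))\to0$.
\end{proof}

\begin{proposition}\label{ext}
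Let $p:(\Omega',P',F')\to(\Omega,P,F)$ be a factor map of ergodic flows. Suppose that $P'=\int\beta_\omega\,dP(\omega)$, where the $\beta_\omega$ are probability measures on the fibres and $(F'_t)_*\beta_\omega=\beta_{F_t\omega}$ for every $t$ and almost every $\omega$. Then $\kappa(F')=\kappa(F)$.
\end{proposition}

\begin{proof}
Since $H(p^{-1}C,s,\delta)=p^{-1}H(C,s,\delta)$ up to a null set, $\kappa(F')\leqslant\kappa(F)$. Conversely, let $P'(D)>0$ and $\varepsilon>0$. For large $R$ the set $C=\{\omega:\beta_\omega(D^R)>1-\varepsilon\}$ has positive measure. By Fubini's theorem, for almost every $\omega\in H(C,s,\delta)$ there is $t\in W(s,\delta)$ with $F_t\omega\in C$ and $(F'_t)_*\beta_\omega=\beta_{F_t\omega}$. For large $s$, (\ref{thick}) then gives $\beta_\omega(H(D,s,\delta+1))>1-\varepsilon$. Integrating, we get $\kappa_{\delta+1}(F')\geqslant(1-\varepsilon)\kappa_\delta(F)$.
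\end{proof}

\begin{corollary}\label{index}
\textup{(i)} If the associated flow of $T$ has an equivalent invariant probability measure, then $\kappa(T)=1$.

\textup{(ii)} If $T'\in[T]$ is ergodic and almost every $T$-orbit is a union of $N<\infty$ orbits of $T'$, then $\kappa(T')=\kappa(T)$.
\end{corollary}

\begin{proof}
(i) Apply Proposition \ref{ext} to the map onto the one-point flow, for which $\kappa=1$.

(ii) Every $\widetilde T$-invariant function is $\widetilde{T'}$-invariant, and this gives a factor map $\Omega'\to\Omega$ of the associated flows. Almost every $\widetilde T$-orbit is a union of $N$ orbits of $\widetilde{T'}$. So, given $N+1$ disjoint subsets of $\Omega'$, almost every conditional measure over $\Omega$ vanishes on one of them. Hence the conditional measures are supported on at most $N$ points. The uniform measures on these supports satisfy the hypothesis of Proposition \ref{ext}.
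\end{proof}

\section{Transformations of finite AT rank have property A}
We first record a consequence of the approximation in AT$(n)$; compare \cite{DQ,M2}.

\begin{lemma}\label{label}
Let $Q\ll P$ be a probability measure, carried by the union of a finite family $\mathcal A$ of disjoint sets. Suppose that $g_1,\ldots,g_n$ are probability measures and that
\begin{equation}\label{approx}
\sum_{A\in\mathcal A}\Big\|Q|_A-\sum_{j=1}^n\lambda_{A,j}*g_j\Big\|\leqslant\varepsilon.
\end{equation}
Put $\lambda_j=\sum_A\lambda_{A,j}$ and $\sigma=\sum_j\lambda_j*g_j$. Then $\|\sigma-Q\|\leqslant\varepsilon$, and there are sets $A_j(t)\in\mathcal A$ such that
\[\sum_{j,t}\lambda_j(t)\,g_j\{z:F_tz\notin A_j(t)\}\leqslant\varepsilon.\]
\end{lemma}

\begin{proof}
The first claim is the triangle inequality. Let $A_j(t)$ minimize $g_j\{z:F_tz\notin A\}$ over $A\in\mathcal A$. The last sum is then at most $\sum_{A,j}(\lambda_{A,j}*g_j)(\Omega\setminus A)$, which is at most $\varepsilon$ by (\ref{approx}).
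\end{proof}

The next theorem says that, for an AT$(n)$ flow, $n$ orders of magnitude account for returns of almost all points.

\begin{theorem}\label{cover}
Let $F$ be properly ergodic and AT$(n)$. Let $P(C)>0$, let $Q\ll P$ be a probability measure, and let $\delta>\frac12\log2$. For all $\varepsilon>0$ and $s_0\in\R$ there are $s_1,\ldots,s_n\geqslant s_0$ such that
\[Q\Big(\bigcup_{j=1}^nH(C,s_j,\delta)\Big)\geqslant1-\varepsilon.\]
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<1$. Put $\theta=\varepsilon/8$ and choose $R$ with $Q(C^R)>1-\theta^2$. Write $s(D)=\log(D/\sqrt2)$. Since $e^\delta>\sqrt2$, there is $D_0$ such that
\begin{equation}\label{window}
s(D)\geqslant s_0\quad\text{and}\quad[D/2-R,\,D+R]\subseteq W(s(D),\delta)\qquad\text{for }D>D_0.
\end{equation}
We represent $F$ as a flow under a function $r\geqslant1$. If $A$ is the part of $\Omega$ above $E\subseteq Z$, let $A^*$ be the part above $\bigcup_{0\leqslant d\leqslant D_0+1}S^dE$. Then $F_tA\subseteq A^*$ for $0\leqslant t\leqslant D_0$, and $Q(A^*)\to0$ as $m(E)\to0$. Since $m$ is non-atomic, $\Omega$ has a finite partition $\mathcal A$ into such sets with $Q(A^*)<\theta/n$ for all $A\in\mathcal A$.

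By AT$(n)$, we can apply Lemma \ref{label} to $\mathcal A$ with error $\theta^2$. As $\sigma(\Omega\setminus C^R)\leqslant2\theta^2$, we get
\[\sum_{j,t}\lambda_j(t)\,g_j\{z:F_tz\notin A_j(t)\cap C^R\}\leqslant3\theta^2.\]
Call a point $t$ of the support of $\lambda_j$ \emph{$j$-good} if $g_j\{z:F_tz\notin A_j(t)\cap C^R\}\leqslant\theta$. Then
\begin{equation}\label{good}
\sum_j\lambda_j\{t:t\text{ is $j$-good}\}\geqslant1-\theta^2-3\theta\geqslant1-4\theta.
\end{equation}
Consider an index $j$ for which there is a $j$-good time. Let $t_j^-$ and $t_j^+$ be the first and the last such time, and put $D_j=t_j^+-t_j^-$. Let $G_j$ be the set of $z$ such that $F_tz\in A_j(t)\cap C^R$ for both $t=t_j^-$ and $t=t_j^+$. Then $g_j(G_j)\geqslant1-2\theta$. Let $t$ be $j$-good and $z\in G_j$. There are two cases.

\noindent\textbf{Case I: $D_j>D_0$.} One of $|t_j^--t|$, $|t_j^+-t|$ lies in $[D_j/2,D_j]$. By (\ref{window}), $F_tz$ belongs to $Y_j=H(C,s_j,\delta)$, where $s_j=s(D_j)$.

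\noindent\textbf{Case II: $D_j\leqslant D_0$.} Then $F_tz$ belongs to $Y_j=A_j(t_j^-)^*$.

Let $Y$ be the union of the sets $Y_j$. By (\ref{good}), $\sigma(Y)\geqslant(1-4\theta)(1-2\theta)\geqslant1-6\theta$, and so $Q(Y)\geqslant1-7\theta$. The sets coming from Case II have total $Q$-measure at most $\theta$. Hence those coming from Case I cover a set of measure at least $1-8\theta$. For the remaining indices we take $s_j=s_0$.
\end{proof}

\begin{corollary}\label{lower}
If $T$ is of type $III_0$ and has AT rank $n<\infty$, then $T$ has property A with any constants $\eta<1/n$ and $\delta>\frac12\log2$. In particular $\kappa(T)\geqslant1/n$.
\end{corollary}

\begin{proof}
Theorem \ref{cover} with $Q=P$ gives $\kappa_\delta(F)\geqslant1/n$ for all $\delta>\frac12\log2$. Now apply Theorem \ref{flow}(i).
\end{proof}

Corollaries \ref{index} and \ref{lower} show that $\kappa=1$ for every product odometer of type $III$ and for all its ergodic subrelations of finite index. This applies to the example of \cite{M1}.

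\section{Construction of a subrelation of index two}
Let $S$ be an ergodic non-singular transformation of a non-atomic probability space $(Z,m)$, and put $\rho_d=\frac{dm\circ S^d}{dm}$. For $\varphi:Z\to\{\pm1\}$ we denote by $\varphi_d$, $d\in\Z$, the multiplicative cocycle generated by $\varphi$. The skew product $S_\varphi(x,e)=(Sx,e\varphi(x))$ is ergodic if and only if $\varphi$ is not a coboundary, that is, not of the form $\zeta\cdot(\zeta\circ S)$ with $\zeta:Z\to\{\pm1\}$. We begin with a non-singular version of the construction of \cite{HP}.

\begin{lemma}\label{helson}
For each $d\neq0$, let $\Psi_d\subseteq L^1(m)$ be relatively compact and let $\varepsilon_d>0$. There is $\varphi:Z\to\{\pm1\}$, not a coboundary, such that
\begin{equation}\label{small}
\Big|\int\psi\,\varphi_d\,dm\Big|\leqslant\varepsilon_d\qquad(d\neq0,\ \psi\in\Psi_d).
\end{equation}
\end{lemma}

\begin{proof}
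For $k\geqslant0$, take a set $E$ which is maximal, modulo null sets, among those for which $E,SE,\ldots,S^{2^k-1}E$ are disjoint. By maximality and aperiodicity, any $h_k=2^{k+1}-1$ consecutive points of almost every orbit include a point of $E$. One of the $2^k$ translates above, say $E_k$, has $m(E_k)\leqslant2^{-k}$, and it has the same property.

We first obtain (\ref{small}). Since $\int\psi\varphi_{-d}\,dm=\int(\psi\circ S^d)\rho_d\varphi_d\,dm$, it is enough to consider $d\geqslant1$. Passing to finite nets and halving $\varepsilon_d$, we may assume that each $\Psi_d$ is finite and non-empty. Let $\mathcal Q_k$ be finite partitions of $Z$, to be chosen below, and let $\xi_{k,q}$, for $k\geqslant0$ and $q\in\mathcal Q_k$, be independent symmetric random signs. Define
\[\varphi(x)=\prod_{k:\ x\in E_k}\xi_{k,\mathcal Q_k(x)},\]
where $\mathcal Q_k(x)$ is the atom containing $x$. By the Borel--Cantelli lemma, the product is finite for almost every $x$.

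Let $h_k\leqslant d<h_{k+1}$. Let $N_d$ be the set of $(x,y)$ for which two of the $2d$ points $S^ix$, $S^iy$, $0\leqslant i<d$, lie in the same atom of $\mathcal Q_k$. At least one of these points is in $E_k$. So, outside $N_d$, some sign occurs exactly once in the product $\varphi_d(x)\varphi_d(y)$, which therefore has expectation zero. Thus
\[\mathbb E\Big|\int\psi\varphi_d\,dm\Big|^2\leqslant\iint_{N_d}|\psi(x)\psi(y)|\,dm(x)\,dm(y).\]
The $2d$ points are distinct for almost every $(x,y)$. Hence $N_d$ decreases to a null set when $\mathcal Q_k$ runs through a refining sequence of partitions which separates points. We choose $\mathcal Q_k$ so that the right-hand side is at most $2^{-d-1}\varepsilon_d^2/|\Psi_d|$ whenever $h_k\leqslant d<h_{k+1}$ and $\psi\in\Psi_d$. By Chebyshev's inequality, (\ref{small}) holds with probability at least $1/2$.

Next we recall why some $\varphi^0$ is not a coboundary. The measurable maps $Z\to\{\pm1\}$ form a Polish group for convergence in measure, and $\partial\zeta=\zeta\cdot(\zeta\circ S)$ is a continuous endomorphism with kernel $\{\pm1\}$. If it were onto, it would be open, and $\partial\zeta_k\to1$ would imply $|\int\zeta_k\,dm|\to1$. But the first point of $E_k$ in the sequence $x,S^{-1}x,\ldots$ has a non-atomic distribution, so some $\{\pm1\}$-valued function $\zeta_k$ of this point has integral zero. Moreover $\partial\zeta_k=1$ outside $S^{-1}E_k$, so $\partial\zeta_k\to1$. Thus $\partial$ is not onto.

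Finally, apply the first part to the sets $\Psi_d\cup\varphi^0_d\Psi_d$. Both $\varphi$ and $\varphi\varphi^0$ then satisfy (\ref{small}), and they cannot both be coboundaries.
\end{proof}

If $F$ is built under $r\geqslant1$ over $S$, let $F^\varphi$ be the flow built under $r$ over $S_\varphi$. It acts on $\Omega\times\{\pm1\}$ and is a two-point extension of $F$.

\begin{theorem}\label{twopoint}
For every properly ergodic flow $F$ there is $\varphi$ such that $F^\varphi$ is ergodic and is not AT$(n)$ for any $n$.
\end{theorem}

\begin{proof}
\noindent\textbf{Step 1: the choice of $\varphi$.} Let $\tau=10^{-6}$ and $\Delta(u)=\max(0,1-|u|)$. For $d\in\Z$, $t\in\tau\Z$, $a>0$ and $E,E'\subseteq Z$, put
\[\psi^{E,E'}_{d,t,a}=1_E\cdot(1_{E'}\circ S^d)\cdot\Delta(t-r_d)\cdot\min(a,\rho_d/a).\]
For a finite partition $\mathcal P$ of $Z$, put
\[\Gamma_{d,t}(\mathcal P)=\sup_{a>0}\ \max_{E,E'\in\mathcal P}\Big|\int\psi^{E,E'}_{d,t,a}\,\varphi_d\,dm\Big|,\qquad
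\gamma_{d,t}=\int\Delta(t-r_d)\sqrt{\rho_d}\,dm.\]
We have $\sum_{t\in\tau\Z}\gamma_{d,t}\leqslant1/\tau$. Since $\min(a,\rho_d/a)\leqslant\sqrt{\rho_d}$, we also have, whatever $\varphi$ is,
\[\Gamma_{d,t}(\mathcal P)\leqslant\min\Big(\gamma_{d,t},\ \max_{E\in\mathcal P}m(E)^{1/2}\Big).\]
By dominated convergence, there are partitions $\mathcal P_k$, $k\geqslant1$, such that $\sum_{|d|\leqslant k}\sum_t\Gamma_{d,t}(\mathcal P_k)\leqslant1/k$ for every $\varphi$.

For $d\neq0$, choose a non-empty finite set $J_d\subseteq\tau\Z$ with $\sum_{t\notin J_d}\gamma_{d,t}\leqslant2^{-|d|}$. Let $\Psi_d$ consist of the functions $\psi^{E,E'}_{d,t,a}$ with $t\in J_d$, $a>0$, and $E,E'\in\mathcal P_k$ for some $k<|d|$. The map $a\mapsto\psi^{E,E'}_{d,t,a}$ is continuous in $L^1$ and tends to $0$ as $a\to0$ and as $a\to\infty$. So $\Psi_d$ is relatively compact. Let $\varphi$ be given by Lemma \ref{helson} with $\varepsilon_d=2^{-|d|}/|J_d|$. Then $F^\varphi$ is ergodic, and $\sum_t\Gamma_{d,t}(\mathcal P_k)\leqslant2^{1-|d|}$ for $|d|>k$. Hence
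\begin{equation}\label{sigma}
\Sigma_k:=\sum_{d\in\Z}\sum_{t\in\tau\Z}\Gamma_{d,t}(\mathcal P_k)\longrightarrow0\qquad(k\to\infty).
\end{equation}
Suppose that $F^\varphi$ is AT$(n)$. We will show that $\Sigma_k\geqslant1/(16n^2)$ for every $k$, contradicting (\ref{sigma}). For the rest of the proof we fix $k$ and write $F$ for $F^\varphi$.

\smallskip
\noindent\textbf{Step 2: approximation with times in $\tau\Z$.} Let $M$ be the product of $m\otimes\Leb$ on $\Omega$ with the uniform probability on $\{\pm1\}$, and let $w_t=\frac{dM\circ F_t}{dM}$. Let $Q$ be the restriction of $M$ to $Z\times[0,1)\times\{\pm1\}$. Let $\mathcal A$ be the family of sets $E\times[0,1)\times\{e\}$ with $E\in\mathcal P_k$ and $e=\pm1$. By AT$(n)$ we can achieve (\ref{approx}) with error $10^{-3}$. The total mass of the $\lambda_{A,j}$ is then at most $2$.

Let $\ell=10^{-3}$ and $Vg=\ell^{-1}\int_0^\ell(F_t)_*g\,dt$. This operator is a contraction commuting with the flow. For $0\leqslant t\leqslant1$ we have $\|(F_t)_*(Q|_A)-Q|_A\|\leqslant2tQ(A)$, so $\|V(Q|_A)-Q|_A\|\leqslant\ell Q(A)$. Also $\|(F_t)_*Vg_j-Vg_j\|\leqslant2\tau/\ell$ for $|t|\leqslant\tau$. We replace $g_j$ by $Vg_j$ and move every atom of $\lambda_{A,j}$ to a nearest point of $\tau\Z$. The error in (\ref{approx}) is now at most $10^{-3}+\ell+4\tau/\ell$, which is less than $\varepsilon=10^{-2}$.

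Let $\lambda_j$, $\sigma$ and $A_j(t)$ be given by Lemma \ref{label}, and let $D=\{d\sigma/dM>2\}$. Then $\sigma(D)\leqslant M(D)+\varepsilon\leqslant\sigma(D)/2+\varepsilon$, so $\sigma(D)\leqslant2\varepsilon$. The sets
\[B_j=\{(t,z):F_tz\notin A_j(t)\text{ or }F_tz\in D\}\]
therefore satisfy $\sum_j(\lambda_j\otimes g_j)(B_j)\leqslant3\varepsilon$, while $\sum_j\|\lambda_j\|\geqslant1-\varepsilon$. So for some $j$, which we drop from the notation,
\begin{equation}\label{onej}
\|\lambda\|-2(\lambda\otimes g)(B)\geqslant\frac{1-7\varepsilon}{n}\geqslant\frac1{2n}.
\end{equation}
Denote the $M$-density of $g$ again by $g$. The density of $(F_t)_*g$ at $F_tz$ is $g(z)/w_t(z)$, and $\lambda(t)(F_t)_*g\leqslant\sigma$. Hence, almost everywhere,
\begin{equation}\label{density}
\lambda(t)g(z)\leqslant2w_t(z)\qquad\text{if }(t,z)\notin B.
\end{equation}

\smallskip
\noindent\textbf{Step 3: the second moment.} If $A(t)=E_t\times[0,1)\times\{e_t\}$, put
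\[f_t(x,u,e)=e_t\,e\,1_{E_t}(x)1_{[0,1)}(u).\]
Then $|f_t|\leqslant1$, and $f_t=1$ on $A(t)$. For $y>0$ define
\[h(z,y)=\sum_t\lambda(t)\,f_t(F_tz)\,1_{\{y<2w_t(z)/\lambda(t)\}},\]
where $t$ runs over the support of $\lambda$. Let $y<g(z)$. By (\ref{density}), the term of index $t$ equals $\lambda(t)$ if $(t,z)\notin B$. Otherwise it is at least $-\lambda(t)$. The region $\{0<y<g(z)\}$ has measure one for $M\otimes\Leb$. So (\ref{onej}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{hlow}
\frac1{2n}\leqslant\iint_{0<y<g(z)}h\,dy\,dM\leqslant\|h\|_2.
\end{equation}
On the other hand, we expand $h^2$, integrate in $y$, and use $w_{t'}=(w_{t'-t}\circ F_t)\,w_t$ to change variables. With $a=\sqrt{\lambda(t')/\lambda(t)}$, this gives
\begin{align*}
\|h\|_2^2&=2\sum_{t,t'}\int(f_t\circ F_t)(f_{t'}\circ F_{t'})\min\big(\lambda(t')w_t,\,\lambda(t)w_{t'}\big)\,dM\\
&=2\sum_{t,t'}\sqrt{\lambda(t)\lambda(t')}\int f_t\,(f_{t'}\circ F_{t'-t})\min(a,w_{t'-t}/a)\,dM.
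\end{align*}
For $u\in[0,1)$, the point $F_v(x,u,e)$ lies above $S^dx$ at height less than $1$ exactly when $u+v-r_d(x)\in[0,1)$. The set of these $u$ has length $\Delta(v-r_d(x))$. On it, $w_v=\rho_d(x)$ and the sign of the point is $e\varphi_d(x)$. So the last integral equals
\[e_te_{t'}\sum_d\int\psi^{E_t,E_{t'}}_{d,t'-t,a}\,\varphi_d\,dm,\]
and its absolute value is at most $\sum_d\Gamma_{d,t'-t}(\mathcal P_k)$. Since $\sum_t\sqrt{\lambda(t)\lambda(t+v)}\leqslant\|\lambda\|\leqslant2$ for every $v$, we obtain $\|h\|_2^2\leqslant4\Sigma_k$. Together with (\ref{hlow}), this gives $\Sigma_k\geqslant1/(16n^2)$.
\end{proof}

\begin{theorem}\label{sub}
Let $T$ be ergodic of type $III_0$. There is an ergodic $T'\in[T]$ of type $III_0$ such that almost every $T$-orbit is the union of two $T'$-orbits, $\kappa(T')=\kappa(T)$, and $T'$ has infinite AT rank.
\end{theorem}

\begin{proof}
Let $F$ be the associated flow of $T$, and let $F^\varphi$ be given by Theorem \ref{twopoint}. Write $F^\varphi_t(\omega,e)=(F_t\omega,e\Phi(t,\omega))$, where $\Phi$ is a cocycle. With the notation of (\ref{Pi}), define on $X\times\{\pm1\}$
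\[\widehat T(x,e)=\big(Tx,\ e\,\Phi(c_1(x),\pi(x))\big).\]
By the cocycle identity, $e'=e\Phi(u,\pi(x))$ is invariant under the Maharam extension of $\widehat T$. In the coordinates $(x,u,e')$ this extension is $\widetilde T\times\mathrm{id}$. So the quotient map onto its ergodic components is
\[(x,e,u)\longmapsto(\Pi(x,u),e')=F_u^\varphi(\pi(x),e).\]
Thus the associated flow of $\widehat T$ is $F^\varphi$. As this flow is properly ergodic, $\widehat T$ is ergodic and of type $III_0$.

Let $T'$ be the transformation induced by $\widehat T$ on $X\times\{1\}$, which we identify with $X$. Its associated flow is $F^\varphi$ as well. Almost every $T$-orbit lifts to two $\widehat T$-orbits, and both meet $X\times\{1\}$ by ergodicity. So it splits into two $T'$-orbits. Finally, $\kappa(T')=\kappa(T)$ by Corollary \ref{index}.
\end{proof}

\begin{corollary}\label{odometer}
The orbit relation of every product odometer of type $III_0$ has an ergodic subrelation $\mathcal R_{T'}$ of index two such that $T'$ has property A, with $\kappa(T')=1$, and has infinite AT rank. In particular, $T'$ is not of product type.
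\end{corollary}

\section{Construction of transformations of given rank and Krieger constant}
Fix $n\geqslant2$ and a probability vector $p=(p_0,\ldots,p_{n-1})$ with positive entries. Put $p_*=\min_vp_v$ and $p^*=\max_vp_v$. Let $Z=\prod_{k\geqslant1}\{0,\ldots,n-1\}$ with the product measure $m=\bigotimes p$, and let $S$ be the odometer. It is non-singular and ergodic, and almost all of its orbits are tail classes.

Choose numbers $\ell_i$ with $\ell_0\geqslant4$ and $\ell_{i+1}\geqslant20n\ell_i$, and put $L_k(v)=\ell_{kn+v}$. For tail equivalent $x$ and $y$, define
\[b(y,x)=\sum_{k\geqslant1}\big(y_kL_k(y_{k+1})-x_kL_k(x_{k+1})\big).\]
Suppose that $k$ is the last index at which $x$ and $y$ differ, that $y_k>x_k$, and that $x_{k+1}=v$. The terms after the $k$-th vanish, and those before it contribute at most $(n-1)\sum_{i<kn}\ell_i\leqslant L_k(v)/4$ in absolute value. Hence
\begin{equation}\label{b}
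[b(y,x)-1,\ b(y,x)+1]\subseteq I_{k,v}:=[L_k(v)/2,\ nL_k(v)].
\end{equation}
In particular $r(x)=b(Sx,x)\geqslant1$. Let $F$ be the flow built under $r$ over $S$. It is properly ergodic, and $r_d(x)=b(S^dx,x)$. Let $Q=m\otimes\Leb$ on $C_0=Z\times[0,1)$. If $e^{s-\delta}>1$, then (\ref{b}) shows that
\begin{equation}\label{digit}
(x,u)\in C_0\cap H(C_0,s,\delta)\ \Longrightarrow\ W(s,\delta)\cap I_{k,x_{k+1}}\neq\emptyset\ \text{ for some }k.
\end{equation}

\begin{lemma}\label{rank}
The flow $F$ has AT rank $n$.
\end{lemma}

\begin{proof}
For a word $w$ of length $k+1$, let $Q_w$ be the restriction of $Q$ to $Z_w\times[0,2^{-k})$, where $Z_w$ is the cylinder of $w$. If $w$ ends with $v$, then $Q_w$ is a scalar multiple of $(F_t)_*Q_{0\cdots0v}$, with $t=\sum_{i\leqslant k}w_iL_i(w_{i+1})$. So the cone $\mathcal C_k$ generated by the translates of all these $Q_w$ is generated by the translates of $n$ measures. The cones $\mathcal C_k$ increase with $k$. The closure of their union is invariant under the flow and contains every finite measure $\ll Q$. Since countably many translates of $C_0$ cover $\Omega$, it contains every finite measure $\ll P$. Thus $F$ is AT$(n)$.

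Consecutive intervals $I_{k,v}$ are separated by a factor of at least $10>e^2$, so $W(s,1)$ meets at most one of them. By (\ref{digit}), for $s_1,\ldots,s_{n-1}>1$ the set $C_0\cap\bigcup_jH(C_0,s_j,1)$ lies in a union of at most $n-1$ sets of the form $\{x_{k+1}=v\}$. Such a union involves at most $n-1$ coordinates and omits at least one value of each. Its measure is therefore at most $1-p_*^{\,n-1}$. By Theorem \ref{cover}, $F$ is not AT$(n-1)$.
\end{proof}

\begin{lemma}\label{kappa}
\textup{(i)} If $\ell_{i+1}/\ell_i\to\infty$, then $\kappa(F)=p^*$.

\textup{(ii)} If $\ell_i=4(20n)^i$, then $\kappa(F)=1$.
\end{lemma}

\begin{proof}
Let $P(C)>0$ and $\varepsilon>0$, and choose $R$ with $Q(C^R)>1-\varepsilon$. Let $U_k:Z\to Z$ add $1$ modulo $n$ to the $k$-th coordinate. Then $(U_k)_*m\leqslant m/p_*$. So, outside a set of $Q$-measure $\varepsilon/p_*$,
\[F_{b(U_kx,x)}(x,u)=(U_kx,u)\in C^R,\qquad |b(U_kx,x)|\in I_{k,x_{k+1}}.\]

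(i) Take $v$ with $p_v=p^*$, and $\delta=\log(2n)$. Then $I_{k,v}\subseteq W(\log L_k(v),\delta)$. By (\ref{thick}), for large $k$,
\[Q\big(H(C,\log L_k(v),\delta+1)\big)\geqslant p^*-\varepsilon/p_*.\]
As $\delta$ depends neither on $C$ nor on $\varepsilon$, Lemma \ref{change} gives $\kappa(F)\geqslant p^*$. Conversely, for any $\delta$ and all large $s$, the set $W(s,\delta)$ meets at most one interval $I_{k,v}$. Then $Q(H(C_0,s,\delta))\leqslant p^*$ by (\ref{digit}), and so $\kappa(F)\leqslant p^*$.

(ii) For $\delta=n\log(20n)$, the set $W(\log L_k(0),\delta)$ contains $I_{k,v}$ for every $v$. The argument for the lower bound in (i) now applies with $1$ in place of $p^*$.
\end{proof}

We now have everything needed for the main result. We use the convention $1/\infty=0$.

\begin{theorem}\label{range}
Let $n\in\{1,2,\ldots,\infty\}$ and $\alpha\in[0,1]$. There is an ergodic non-singular transformation $T$ of type $III_0$ with AT rank $n$ and $\kappa(T)=\alpha$ if and only if $\alpha\geqslant1/n$.
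\end{theorem}

\begin{proof}
The condition is necessary by Corollary \ref{lower}. For $n=1$, any product odometer of type $III_0$ will do.

Let $2\leqslant n<\infty$. By Theorem \ref{flow} and the realization of properly ergodic flows as associated flows, it is enough to find a flow with AT rank $n$ and $\kappa(F)=\alpha$. If $\alpha=1$, we use Lemmas \ref{rank} and \ref{kappa}(ii). If $1/n\leqslant\alpha<1$, we use Lemmas \ref{rank} and \ref{kappa}(i) with $p_0=\alpha$ and $p_v=(1-\alpha)/(n-1)$ for $v\geqslant1$.

Let $n=\infty$. If $\alpha>0$, we apply Theorem \ref{sub} to an example of finite rank with constant $\alpha$. If $\alpha=0$, we take Krieger's transformation of type $III$ without property A \cite{K1}. It is of type $III_0$ by Corollary \ref{index}(i), and has infinite AT rank by Corollary \ref{lower}.
\end{proof}

\begin{remark}
The number $\frac12\log2$ in Corollary \ref{lower} cannot be lowered either, even for $n=1$. Let $\delta<\delta'$ and $e^{2\delta'}<q<2$. Put $G=G_0\cup\{\frac12,1\}$, where $G_0$ is an arithmetic progression from $0$ to $\frac14$ with step less than $(2-q)/2$. For every $L>0$, some $g\in G$ has no point of $G$ at a distance in $[L,qL]$. Indeed, take $g=\frac12$ if $L>\frac12$, take $g=1$ if $qL<\frac12$, and otherwise take $g\in G_0\cap(\frac12-L,1-qL)$.

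Now repeat the construction above with uniformly distributed digits in $G$ and $b(y,x)=\sum_k(y_k-x_k)L_k$, where $L_{k+1}/L_k\to\infty$ and the $L_k$ grow fast enough that $r\geqslant1$. In the proof of Lemma \ref{rank} one generating measure now suffices, so the flow is AT. If $x$ and $y$ last differ at $k$, then $|b(y,x)|=(1+o(1))|y_k-x_k|L_k$. So, for large $s$, all returns from $C_0$ to $C_0$ at times in $W(s,\delta')$ come from one value of $k$, with $|y_k-x_k|$ in one interval $[L,qL]$. Hence $Q(H(C_0,s,\delta'))\leqslant1-1/|G|$. By Lemma \ref{change} and Theorem \ref{flow}(ii), the corresponding transformation of product type does not have property A with constants $(\eta,\delta)$ when $\eta>1-1/|G|$.
\end{remark}

\begin{corollary}
For every $n\geqslant2$ there is an ergodic non-singular transformation with property A whose associated flow is AT$(n)$ but not AT$(n-1)$. For every $\alpha\in(0,1]$ there is one with Krieger constant $\alpha$ whose associated flow is not AT$(n)$ for any $n$. None of these transformations is of product type.
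\end{corollary}

\end{document}
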